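\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{\triangleright}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\us}{\underline{s}}
\newcommand{\cop}{\operatorname{cop}}

\begin{document}

\title{The Wong--Zakai limits of semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-standard approximations of Brownian motion add iterated Lie brackets to the limit of a differential equation. We classify the limits of the parabolic system $\partial_t u=\Delta u+V_i(u)\xi^{n,i}$ under arbitrary smooth random forcings $\xi^n$. If the solutions converge to It\^o processes for all sufficiently smooth $V$, then the limit equation is driven by Lie polynomials in $V$ and has one further drift, a sum of squares $\sum_j(h_j\cdot\nabla)h_j$ of Lie polynomials. Every such equation occurs. No bound on $\xi^n$ is assumed. In particular, the Stratonovich correction is the least possible one, and the It\^o equation is never a limit. Once the It\^o counterterm is allowed, every elementary differential becomes a possible drift. Higher counterterms of this form in singular equations can therefore be exchanged for a deterministic perturbation of the approximating noise, whereas the first counterterm cannot be avoided.
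\end{abstract}

\keywords{Wong--Zakai approximations, iterated Lie brackets, stochastic heat equation, defect measures, renormalisation}
\maketitle

\section{Preliminaries}

\subsection{Heat equations with multiplicative forcing}

Fix $T>0$ and $m,d\ge1$, and put $\T^m=(\R/2\pi\mathbb Z)^m$ and $Q=[0,T]\times\T^m$. Let $V=(V_1,\dots,V_d)$ be vector fields on $\R^e$. We write $V\in C^r_b$ if they are bounded and have bounded continuous derivatives up to order $r$. Repeated indices are summed. We denote by $\|\cdot\|_\beta$ the parabolic $\beta$-H\"older norm on $Q$, and by $\KK$ the inverse of $\partial_t-\Delta$ with zero initial value.

For vector fields $X,Y$ put $X\tr Y=DY\cdot X$, so that $[X,Y]=X\tr Y-Y\tr X$. This product satisfies
\begin{equation}\label{prelie}
q\tr(p\tr p')=p\tr(q\tr p')+[q,p]\tr p'.
\end{equation}
Let $\PP$ be the free algebra on generators $\be_1,\dots,\be_d$ subject to \eqref{prelie}, the free pre-Lie algebra. It has a basis of rooted trees \cite{CL}. Substituting $V_i$ for $\be_i$ turns $p\in\PP$ into a vector field $V_p$, a linear combination of \emph{elementary differentials}. We identify $\R^d$ with the span of the generators, and call
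\[
\iota=\be_1\tr\be_1+\dots+\be_d\tr\be_d
\]
the \emph{It\^o counterterm}.

Let $\TT$ be the tensor algebra over $\R^d$. A word $w=\be_{i_1}\cdots\be_{i_n}$ defines the differential operator $\hat V_w=V_{i_1}\cdots V_{i_n}$, and we extend this linearly to $\TT$. The free Lie algebra $\LL\subset\TT$ maps naturally into $\PP$, and we use the same letter for a Lie polynomial and its image. Subscripts, as in $\PP_N$, $\TT_N$, $\LL_N$, restrict the degree to at most $N$. For $a\in\LL\otimes\LL$ we define $a^\tr\in\PP$ linearly by $(h\otimes h')^\tr=h\tr h'$. We write $a\ge0$ if $a=\sum_jh_j\otimes h_j$.

For $c\in L^\infty(Q;\PP_N)$ and $V\in C_b^N$, let $\pi(c)=\pi_V(u_0;c)$ be the solution of
\begin{equation}\label{pde}
\partial_tu=\Delta u+V_{c(t,x)}(u),\qquad u(0)=u_0 .
\end{equation}
Initial values are deterministic and, unless stated otherwise, smooth. For an $\R^d$-valued forcing $\xi$, equation \eqref{pde} reads $\partial_tu=\Delta u+V_i(u)\xi^i$. Finally, $B^1,B^2,\dots$ are independent Brownian motions for a filtration $(\mathcal F_t)$ satisfying the usual conditions.

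\subsection{Standard and non-standard limits}

Ordinary differential equations driven by polygonal approximations of Brownian motion converge to the Stratonovich equation \cite{WZ}. Other approximations add brackets $[V_i,V_j]$ to the drift \cite{Mc,IW}, or iterated brackets of any length \cite{Su}; see \cite{KJ} for the deterministic phenomenon. Friz and Oberhauser \cite{FO} explained these examples as central perturbations of a rough path \cite{Ly} and extended them beyond Brownian signals. Their results produce limits. We ask for the complete list of limits, in the setting where the Lipschitz drift of \cite{FO} is replaced by the Laplacian and the signal depends on space.

\begin{definition}\label{defWZ}
Random smooth functions $\xi^n:Q\to\R^d$ form a \emph{Wong--Zakai sequence of order $r\ge1$} if, for every $e$, every $V\in C^r_b$ on $\R^e$ and every $u_0$, the solutions $\pi_V(u_0;\xi^n)$ converge uniformly in probability to an It\^o process $u$. By this we mean that, after testing with smooth functions of $x$,
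\begin{equation}\label{ito}
\mathrm du=(\Delta u+F)\dd t+G_k\dd B^k
\end{equation}
for some continuous adapted fields $F:Q\to\R^e$ and $G:Q\to\ell^2(\R^e)$.
\end{definition}

The $\xi^n$ may anticipate, and they need satisfy no bound. The fields $F$ and $G$ may depend on $V$, $u_0$ and the past in any way.

\begin{definition}\label{deftriple}
A \emph{triple} $(g_0,g,a)$ consists of continuous adapted fields on $Q$ with values, for some $N$, in $\LL_N$, in $\ell^2(\LL_N)$ and in the symmetric part of $\LL_N\otimes\LL_N$, respectively. It is \emph{positive} if $a\ge0$. Its equation is
\begin{equation}\label{limit}
\mathrm du=\Big(\Delta u+V_{g_0}(u)+\tfrac12V_{g_k\tr g_k}(u)+V_{a^\tr}(u)\Big)\dd t+V_{g_k}(u)\dd B^k ,
\end{equation}
where $k$ runs over the positive integers.
\end{definition}

For deterministic $g$, the terms containing $g_k$ combine to $V_{g_k}(u)\circ\mathrm dB^k$. Our main result, Theorem \ref{thmMain}, says that \emph{the limits of Wong--Zakai sequences are exactly the equations of positive triples}. So the parabolic setting adds one family of drifts to Sussmann's list, and this family has a sign. For ordinary differential equations the same proof shows that his list is complete. Our second result, Theorem \ref{thmOne}, says that the restriction on the drift disappears when a multiple of $\iota$ may be subtracted. Every element of $\PP$ can then be produced, or removed, by a deterministic change of the forcing.

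Several of the ingredients have a history. Wong--Zakai theorems for particular approximations of stochastic PDEs include \cite{Na} for finite-dimensional noise and \cite{HP} for space-time white noise. Corrections of spatial origin appear in \cite{HM}. The positive drift $V'V$ created by spatial oscillations is known from homogenisation \cite{PP,HP}. Chouk and Friz \cite{CF} used it in their support theorem, and showed that the counterterm cannot be dropped from their description of the support. Hairer and Sch\"onbauer \cite{HS} use oscillating shifts to move the renormalisation constants of general singular equations. Our way of iterating oscillations is the saturation method of control theory \cite{AS}; see \cite{DPU} for bilinear heat equations and \cite{Ag} for one-sided cones of brackets.

We know of no earlier classification of the limits of \eqref{pde}. The closest in spirit is the classification of local lifts of fractional Brownian motion by Chevyrev and Ferrucci \cite{CFe}, which starts from a rough path. Here no lift is given. We use an argument of Peetre's type \cite{Pe}, a defect measure in the spirit of \cite{Ta}, and approximate first integrals, which take over the role of the Doss--Sussmann transformation in \cite{FO}. The resulting formula resembles the local part of Hunt's formula \cite{Hu}.

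Section \ref{secApprox} constructs approximations. Section \ref{secEnergy} studies an arbitrary Wong--Zakai sequence. The main theorems are stated and proved in Section \ref{secAppl}.

\section{Approximations by oscillating forcings}\label{secApprox}

\subsection{Criterion for approximability}

For $c,c'\in L^\infty(Q;\PP_N)$ and $r\ge N$ define the pseudo-distance
\[
\rho_r(c,c')=\sum_{R\ge2}2^{-R}\min\Big\{1,\ \sup\big\|\pi_V(u_0;c+\xi)-\pi_V(u_0;c'+\xi)\big\|_{1-1/R}\Big\}.
\]
The supremum is over $e\le R$, $|V|_{C^r_b}\le R$, $|u_0|_{C^2}\le R$ and $\xi:Q\to\R^d$ with $|\xi|_{L^\infty}\le R$. Note that $\rho_r$ decreases as $r$ grows.

\begin{theorem}\label{thmApprox}
For every $N$ there is $r=r(N,d)$ with the following properties.
\begin{enumerate}
\item[(i)] Every finite sum $g+h_j\tr h_j$ with $g,h_j\in L^\infty(Q;\LL_N)$ is a $\rho_r$-limit of smooth $\R^d$-valued functions.
\item[(ii)] Every $c\in L^\infty(Q;\PP_N)$ is a $\rho_r$-limit of fields $\zeta-C\iota$, with $\zeta$ smooth and $\R^d$-valued and $C\ge0$ constant.
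\end{enumerate}
\end{theorem}

Two lemmas are needed, one analytic and one algebraic.

\begin{lemma}\label{lemOsc}
Let $r\ge2N+1$, $c\in L^\infty(Q;\PP_{2N})$ and $p,q\in C^\infty(Q;\PP_N)$. As $\lambda\to\infty$ through the integers, the following hold for $\rho_r$.
\begin{enumerate}
\item[(i)] If $c_\lambda\to c$ weakly-$*$ in $L^\infty(Q;\PP_{2N})$, then $c_\lambda\to c$.
\item[(ii)] If $\chi=\lambda^{-1}(p\cos\lambda^2t+q\sin\lambda^2t)$, then $c+(\partial_t-\Delta)\chi\to c+\frac12[p,q]$.
\item[(iii)] If $\chi=\lambda^{-1}p\cos\lambda x_1$, then $c+(\partial_t-\Delta)\chi\to c+\frac12p\tr p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi=0$ in case (i) and $c_\lambda=c$ in the other cases. Let $\zeta=(\partial_t-\Delta)\chi$, and let $\bar c$ be the claimed limit. Take data $V^\lambda,u_0^\lambda,\xi^\lambda$ that are bounded as in the definition of $\rho_r$. Along a subsequence, $e$ is fixed, $V^\lambda\to V$ in $C^{2N}_{\rm loc}$, $u_0^\lambda\to u_0$ uniformly, and $\xi^\lambda\to\xi$ weakly-$*$. We absorb $\xi^\lambda$ into $c_\lambda$ and $\xi$ into $\bar c$. We show that $u=\pi_{V^\lambda}(u_0^\lambda;c_\lambda+\zeta)$ is bounded in every $\|\cdot\|_\beta$, $\beta<1$, and converges uniformly to $\pi_V(u_0;\bar c)$. The same statement with $\chi=0$ applies to the second solution in $\rho_r$, so the lemma follows by interpolation.

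Write $\chi(u)$ for $V^\lambda_{\chi(t,x)}(u)$, and similarly for other fields. The function $v=u-\chi(u)$ satisfies $(\partial_t-\Delta)v=\Psi$, where
\[
\Psi=c_\lambda(u)-D\chi(u)\big(c_\lambda(u)+\zeta(u)\big)+2D\partial_j\chi(u)\,\partial_ju+D^2\chi(u)(\partial_ju,\partial_ju).
\]
We have $\chi=O(\lambda^{-1})$, $\partial_j\chi=O(1)$ and $\zeta=O(\lambda)$. Put $M(t)=1+|\nabla v(t)|_\infty$. For large $\lambda$ we get $|\nabla u|\le CM$, and hence
\[
M(t)\le C+C\int_0^t(t-s)^{-1/2}\big(M+\lambda^{-1}M^2\big)(s)\dd s .
\]
As long as $M\le\lambda$, the singular Gronwall lemma bounds $M$ independently of $\lambda$. By continuity this bound holds on $[0,T]$ for large $\lambda$. So $\Psi$ is bounded. It follows that $v$ is bounded in $\|\cdot\|_\beta$ and that $\nabla v$ is equicontinuous away from $t=0$. Since $\chi$ has a bounded parabolic Lipschitz constant in $(t,x)$, $u$ is bounded in $\|\cdot\|_\beta$ as well.

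Along a further subsequence, $u$ and $v$ converge uniformly to some $\bar u$, and $\nabla v$ converges boundedly for $t>0$. Inserting $\partial_ju=\partial_jv+\partial_j\chi(u)+O(\lambda^{-1})$ gives
\[
\Psi=\big(c_\lambda-\zeta\tr\chi+2\,\partial_j\chi\tr\partial_j\chi\big)(u)+2D\partial_j\chi(u)\,\partial_jv+O(\lambda^{-1}).
\]
We now take weak-$*$ limits of the $\PP$-valued coefficients. In all cases $\partial_j\chi\to0$. In case (ii), $\zeta\tr\chi\to-\frac12[p,q]$ and $\partial_j\chi\tr\partial_j\chi\to0$. In case (iii), both products tend to $\frac12p\tr p$. Thus $\Psi\to V_{\bar c}(\bar u)$ weakly-$*$, and Duhamel's formula gives $\bar u=\pi_V(u_0;\bar c)$.
\end{proof}

\begin{lemma}\label{lemAlg}
Let $\mathcal C\subset\PP$ be a subspace that contains the generators, is closed under brackets, and is preserved by the maps $q\mapsto\be_i\tr q+q\tr\be_i$. Then $\mathcal C=\PP$.
\end{lemma}

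\begin{proof}
Let $\mathcal A=\{p\in\mathcal C:\mathcal C\tr p\subset\mathcal C\}$. It contains the generators, since $2q\tr\be_i=(\be_i\tr q+q\tr\be_i)+[q,\be_i]$. If $p\in\mathcal A$, then also $p\tr\mathcal C\subset\mathcal C$, because $\mathcal C$ is closed under brackets. For $p,p'\in\mathcal A$ and $q\in\mathcal C$, both terms on the right of \eqref{prelie} therefore lie in $\mathcal C$. So $p\tr p'\in\mathcal A$, and $\mathcal A=\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmApprox}]
By Lemma \ref{lemOsc}(i), bounded coefficients may always be replaced by smooth ones. For finite-dimensional subspaces of $\PP$, write $E\leadsto E'$ if there is $r$ such that $L^\infty(Q;E')$ lies in the $\rho_r$-closure of $C^\infty(Q;E)$. This relation is transitive. We claim:
\begin{enumerate}
\item[(a)] if $p,q\in E$, then $E\leadsto E+\R[p,q]$;
\item[(b)] if $p,q,p\tr p\in E$, then $E\leadsto E+\R(p\tr q+q\tr p)$.
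\end{enumerate}
Let $c\in C^\infty(Q;E)$ and let $\theta$ be a smooth function. For (a), apply Lemma \ref{lemOsc}(ii) to $2\theta p$ and $q$. For (b), Lemma \ref{lemOsc}(iii) shows that
\[
c-n^2\,p\tr p+(np+\theta q/n)\tr(np+\theta q/n)
\]
lies in the closure of $C^\infty(Q;E)$. As $n\to\infty$ this field converges uniformly to $c+\theta(p\tr q+q\tr p)$.

To prove (i), remove the squares one at a time by Lemma \ref{lemOsc}(iii). This only changes the $\LL_N$-valued term $g$. Then use (a) finitely many times.

To prove (ii), let $E_0$ be spanned by $\R^d$ and the elements $\be_i\tr\be_j+\be_j\tr\be_i$. A bounded symmetric matrix field becomes non-negative after adding a large multiple of the identity. So every bounded $E_0$-valued field has the form $\zeta-C\iota+h_j\tr h_j$ with bounded $\R^d$-valued $\zeta$ and $h_j$, and the squares can again be removed. The spaces obtained from $E_0$ by finitely many steps (a) and (b) form a directed family, whose union satisfies the hypotheses of Lemma \ref{lemAlg}. Hence one of them contains $\PP_N$.
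\end{proof}

\subsection{Random approximations}

\begin{proposition}\label{propExist}
For every positive triple there is a Wong--Zakai sequence whose limits solve \eqref{limit}. If the triple is deterministic, each $\xi^n$ is a function of finitely many increments of $B$.
\end{proposition}

\begin{proof}
Let $\delta=T/n$, and let $\us$ be the largest multiple of $\delta$ not exceeding $s$. Put $b=g_0+a^\tr$ and
\[
W(s,x)=\delta^{-1}\sum_{k\le n}g_k(\us,x)\big(B^k_{\us+\delta}-B^k_{\us}\big),\qquad c^n=b+W .
\]
Take $r\ge2N+1$ as in Theorem \ref{thmApprox}. Part (i) of that theorem applies to every realisation of $c^n$. The realisations form a separable subset of $L^\infty$, on which $\rho_r$ is continuous. Choosing from a countable family, we obtain a smooth $\xi^n$, a measurable function of $c^n$, with $\rho_r(\xi^n,c^n)\le1/n$. It remains to show that $v=\pi(c^n)$ converges to the solution $u$ of \eqref{limit}. This is a Wong--Zakai argument of the classical kind.

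By localisation we may assume that the triple is bounded. We again write $p(y)$ for $V_p(y)$. Orders of magnitude refer to the norms $\sup_x\|\cdot\|_{L^q(\Omega)}$, $q<\infty$, for which the heat semigroup is a contraction. Put $\bar v_s=e^{(s-\us)\Delta}v_{\us}$, which is $\mathcal F_{\us}$-measurable. Since $W=O(\delta^{-1/2})$, we have $v_s-\bar v_s=O(\delta^{1/2})$. Taylor's formula gives
\begin{equation}\label{taylor}
W(v_s)=W(\bar v_s)+S_s+O(\delta^{1/2}),\qquad S_s=DW(\bar v_s)\int_{\us}^se^{(s-s')\Delta}W(\bar v_{s'})\dd s'=O(1).
\end{equation}

\emph{Tightness.} For $z,z'\in Q$, let $\kappa(s)$ be the $L^1(\T^m)$-norm at time $s$ of the difference of the heat kernels based at $z$ and $z'$. Then $|\kappa|_{L^2(0,T)}\le C|z-z'|^{1/2}$ in the parabolic distance. The contributions of $W(\bar v)$ to $v(z)-v(z')$ from the intervals $I$ of the grid are martingale differences, of size at most
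\[
C\delta^{-1/2}\int_I\kappa\le C|\kappa|_{L^2(I)} .
\]
The other terms in the equation for $v$ are $O(1)$. By Burkholder's inequality, $v(z)-v(z')=O(|z-z'|^{1/2})$, uniformly in $n$. The same bound holds for $u$. By Kolmogorov's criterion it now suffices to prove that $\varepsilon(t)=\sup_x\|v_t-u_t\|_{L^2(\Omega)}$ tends to zero uniformly over grid times $t$.

\emph{Convergence.} Insert \eqref{taylor} into Duhamel's formula, and let $\bar S_s=\mathbb E[S_s|\mathcal F_{\us}]$. The contribution of $S-\bar S$ is a sum of at most $n$ martingale differences of size $O(\delta)$. Therefore
\begin{align*}
v_t-u_t={}&\int_0^te^{(t-s)\Delta}\Big(b(v_s)-b(u_s)+\bar S_s-\tfrac12(g_k\tr g_k)(u_s)\Big)\dd s+\int_0^tZ^k_s\dd B^k_s+O(\delta^{1/2}),\\
Z^k_s={}&\frac{1_{k\le n}}{\delta}\int_{\us}^{\us+\delta}e^{(t-s')\Delta}g_k(\us,\bar v_{s'})\dd s'-e^{(t-s)\Delta}g_k(s,u_s).
\end{align*}
The fields $u$ and $g$ are uniformly continuous on $Q$ with values in $L^2(\Omega)$, and the $\ell^2$-tails of $g$ are uniformly small. Hence each of
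\[
b(v_s)-b(u_s),\qquad (Z^k_s)_k,\qquad \bar S_s-\frac{s-\us}{\delta}\,(g_k\tr g_k)(u_s)
\]
has norm at most $C\varepsilon(\us)+o(1)$. The weight $(s-\us)/\delta$ has mean $\frac12$ on every interval of the grid. We obtain $\varepsilon(t)^2\le C\int_0^t\varepsilon(\us)^2\dd s+o(1)$, and Gronwall's lemma finishes the proof.
\end{proof}

\section{Arbitrary approximations: the energy approach}\label{secEnergy}

Throughout this section $(\xi^n)$ is a Wong--Zakai sequence of order $r$. We fix $V\in C_b^\infty$ and $u_0$, put $u^n=\pi_V(u_0;\xi^n)$, and let $u,F,G$ be as in \eqref{ito}. Identities between continuous random fields hold almost surely, at all points of $Q$ simultaneously.

\subsection{Preliminaries on jets and limits}

Given $k$, let $(b_j)$ be a basis of the trigonometric polynomials of degree at most $k$ on $\R^e$. The functions $z\mapsto\prod_l\sin^{\alpha_l}(z_l-y_l)$, $|\alpha|\le k$, span all $k$-jets at $y$. So every smooth $A$ satisfies
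\begin{equation}\label{jets}
A(z)=\beta_j(y)\,b_j(z)+O(|z-y|^{k+1}),
\end{equation}
where $\beta_j(y)$ is a linear combination of the $\partial^\alpha A(y)$, $|\alpha|\le k$, with coefficients that are trigonometric polynomials in $y$.

For $A=(A_1,\dots,A_d)\in C^r_b(\R^e;\R^d)$, consider the vector fields $(V_i(y),A_i(y))$ on $\R^e\times\R$, with initial value $(u_0,0)$. The last component of the solution is
\[
w^n=\KK\big(A_i(u^n)\xi^{n,i}\big).
\]
It converges to an It\^o process $w$. Let $\Lambda(A)$ be the drift of $w$, that is, the last component of the field $F$ of this extended system. It is linear in $A$.

\begin{lemma}\label{lemPeetre}
There are continuous adapted fields $\lambda^i_\alpha$, $|\alpha|\le r$, such that $\Lambda(A)=\lambda^i_\alpha\,\partial^\alpha A_i(u)$ for every $A\in C_b^\infty$.
\end{lemma}

\begin{proof}
First, \emph{$\Lambda$ is continuous} from $C^r_b$ to the space $L^0(\Omega;C(Q))$ with convergence in probability. Indeed, each map $A\mapsto w^n$ is continuous and linear, so $A\mapsto w$ is continuous by the Banach--Steinhaus theorem for $F$-spaces \cite[Theorem 2.8]{Ru}. By uniqueness of the semimartingale decomposition, the map sending $A$ to the drift and diffusion coefficients of $w$ has a closed graph. It is therefore continuous \cite[Theorem 2.15]{Ru}.

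Second, \emph{$\Lambda$ is local}: if $A=0$ on an open set $O$, then $\Lambda(A)=0$ on $\{u\in O\}$. Pass to a subsequence along which $(u^n,w^n)$ converges almost surely. Let $\vartheta\in C^\infty(\T^m)$, and let $I$ be a compact interval such that $u\in O$ on $I\times\operatorname{supp}\vartheta$. Then
\[
t\mapsto\langle w_t,\vartheta\rangle-\int_0^t\langle w_s,\Delta\vartheta\rangle\dd s
\]
is constant on $I$, because this holds for $w^n$ when $n$ is large. Its quadratic variation is constant on $I$, hence so is its martingale part, and so its drift vanishes there. Countably many $\vartheta$ suffice to conclude.

Now let $A\in C_b^\infty$, and use \eqref{jets} with $k=r$ for each $A_i$. Let $(y_l)$ enumerate one of the $2^e$ grids $\varepsilon(\mathbb Z^e+s)$, $s\in\{0,\frac12\}^e$. Let $\psi_l$ be a rescaled cut-off, equal to $1$ on $O_l=\{|y-y_l|_\infty<\varepsilon/3\}$ and supported in $\{|y-y_l|_\infty<\varepsilon/2\}$. Put
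\[
A^\varepsilon_i=\sum_l\psi_l\,\big(A_i-\beta_{ij}(y_l)b_j\big).
\]
Then $|A^\varepsilon|_{C^r_b}=O(\varepsilon)$, so $\Lambda(A^\varepsilon)\to0$. By locality,
\[
\Lambda(A^\varepsilon)=\Lambda(A)-\beta_{ij}(y_l)\Lambda(b_j\be_i)\qquad\text{on }\{u\in O_l\}.
\]
The cubes $O_l$ of the $2^e$ grids cover $\R^e$. Letting $\varepsilon\to0$ gives $\Lambda(A)=\beta_{ij}(u)\Lambda(b_j\be_i)$.
\end{proof}

For any smooth function $\varphi$ we can now define, path by path,
\begin{equation}\label{defL}
L\varphi=\lambda^i_\alpha\,\partial^\alpha(V_i\varphi)(u).
\end{equation}
For $\varphi\in C_b^\infty$ this is the drift $\Lambda(V_1\varphi,\dots,V_d\varphi)$. Its key property is that $L\varphi(t,x)=0$ whenever all $V_i\varphi$ have zero $r$-jet at $u(t,x)$.

\subsection{The energy defect}

We write $\nabla u\otimes\nabla u=\partial_ju\otimes\partial_ju$, and denote the contraction of matrices by a colon.

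\begin{proposition}\label{propEnergy}
There is a continuous field $\Theta$ of non-negative symmetric matrices such that, almost surely and for all smooth $\varphi$,
\begin{equation}\label{second}
L\varphi=D\varphi(u)F+\Gamma:D^2\varphi(u),\qquad \Gamma=\tfrac12G_k\otimes G_k+\Theta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_b^\infty$, and form $w^n$ with $A_i=V_i\varphi$. By the chain rule the forcing cancels:
\begin{equation}\label{cancel}
(\partial_t-\Delta)\big(w^n-\varphi(u^n)\big)=D^2\varphi(u^n):\nabla u^n\otimes\nabla u^n .
\end{equation}
Use this first for cut-offs, outside balls of integer radius, of the functions $y^\alpha y^\beta$. Pass to a subsequence along which these countably many processes converge almost surely. Integrating \eqref{cancel} over $Q$ shows that $\nabla u^n$ is bounded in $L^2(Q)$, and hence $\nabla u\in L^2(Q)$. The same identity shows that $\nabla u^n\otimes\nabla u^n$ converges in distributions on $(0,T)\times\T^m$. It therefore converges vaguely to a finite matrix-valued measure $\mu$. By weak lower semicontinuity,
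\[
\nu:=\mu-\nabla u\otimes\nabla u\dd t\dd x\ge0 .
\]

For general $\varphi\in C_b^\infty$ we have $D^2\varphi(u^n)\to D^2\varphi(u)$ uniformly. Hence, almost surely,
\[
(\partial_t-\Delta)(w-\varphi(u))=D^2\varphi(u):\mu .
\]
On the other hand, mollify \eqref{ito} in $x$, apply It\^o's formula, and remove the mollification using $\nabla u\in L^2$. This shows that $w-\varphi(u)$ satisfies an equation of the form \eqref{ito}, with drift
\[
L\varphi-D\varphi(u)F-\tfrac12D^2\varphi(u):G_k\otimes G_k+D^2\varphi(u):\nabla u\otimes\nabla u .
\]
We have just seen that its martingale part has finite variation after testing in $x$, so this part vanishes. Comparing the two descriptions gives
\[
D^2\varphi(u):\nu=\big(L\varphi-D\varphi(u)F-\tfrac12D^2\varphi(u):G_k\otimes G_k\big)\dd t\dd x .
\]
The choice $\varphi=y^\alpha y^\beta$, cut off as before, shows that $\nu$ has a continuous density $\Theta\ge0$. This proves \eqref{second} for each fixed $\varphi\in C_b^\infty$. Both sides depend linearly on the $(r+1)$-jet of $\varphi$ at $u$, so by \eqref{jets} one null set serves for all smooth $\varphi$.
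\end{proof}

Put $\Gamma(\varphi,\psi)=\Gamma:D\varphi(u)\otimes D\psi(u)$ and $G_k\varphi=D\varphi(u)G_k$. Then
\begin{equation}\label{leibniz}
L(\varphi\psi)=\varphi(u)L\psi+\psi(u)L\varphi+2\Gamma(\varphi,\psi).
\end{equation}
Suppose that all $V_iH$ have zero $r$-jet at $u(t,x)$. The same is then true of $V_i(H^2)$, so $LH=L(H^2)=0$ at $(t,x)$, and hence $\Gamma(H,H)=0$. Since $\Theta\ge0$, we conclude that
\begin{equation}\label{first}
LH=0,\qquad G_kH=0,\qquad \Gamma(H,\cdot)=0\qquad\text{at }(t,x).
\end{equation}

\subsection{Approximate first integrals}

To exploit \eqref{first}, we couple $V$ with an auxiliary system that does not depend on $V$.

\begin{lemma}\label{lemModel}
For every $k\ge0$ there are vector fields $E=(E_1,\dots,E_d)\in C_b^\infty$ on some $\R^M$ and a smooth map $P:\R^M\times\R^M\to\TT_{2^k-1}$, with constant term $1$, such that $P(\eta,\eta)=1$ and
\begin{equation}\label{model}
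R_i:=E_iP+\be_iP=O(|\eta'-\eta|^k).
\end{equation}
Here $E_i$ acts on the second argument $\eta'$ of $P$. Moreover, at every point $\eta$ the functionals $\varphi\mapsto\hat E_w\varphi(\eta)$, indexed by the words of length at most $k$, are linearly independent.
\end{lemma}

\begin{proof}
For $k=0$ take $M=0$ and $P=1$. Suppose that $E$ and $P$ are given for $k$. The $R_i$ have degree at most $2^k$ and no constant term. By \eqref{jets},
\[
R_i(\eta,\eta')=\beta_{ij}(\eta)b_j(\eta')+O(|\eta'-\eta|^{k+1})
\]
with smooth tensor-valued $\beta_{ij}$. Adjoin coordinates $\theta^{ij}$, and add $\sum_jb_j\,\partial/\partial\theta^{ij}$ to $E_i$. Put
\[
Z=\beta_{ij}(\eta)\big(\theta'^{\,ij}-\theta^{ij}\big),\qquad \tilde P=P(1-Z).
\]
Then $\tilde P$ has degree less than $2^{k+1}$, and $E_iZ=R_i$ up to terms of order $k+1$. Up to such terms,
\[
E_i\tilde P+\be_i\tilde P=R_i(1-Z)-PR_i=(1-P)R_i-R_iZ .
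\]
The right-hand side is itself of order $k+1$, which completes the induction.

Iterating \eqref{model} gives $E_{i_1}\cdots E_{i_n}P(\eta,\eta)=(-1)^n\be_{i_n}\cdots\be_{i_1}$ for $n\le k$. This proves the independence.
\end{proof}

\begin{proposition}\label{propTensor}
Let $N=2^{r+2}$. There are continuous adapted fields $f:Q\to\TT_N$ and $g:Q\to\ell^2(\TT_N)$, independent of $e$, $V$ and $u_0$, such that for all smooth $\varphi$
\begin{equation}\label{tensor}
L\varphi=\hat V_f\varphi(u),\qquad G_k\varphi=\hat V_{g_k}\varphi(u).
\end{equation}
\end{proposition}

\begin{proof}
Take $E$ and $P=\sum_wP_w\,w$ from Lemma \ref{lemModel} with $k=r+1$. Let $\eta$ be the limit process of $E$ with initial value $0$, and let $L^E,G^E,\Gamma^E$ be its operators. The product system $E_i+V_i$ on $\R^M\times\R^e$ has limit $(\eta,u)$. Its operators restrict to those of $E$ on functions of the first variable, and to those of $V$ on functions of the second, because the corresponding processes $w^n$ coincide. We denote them by $L,G,\Gamma$ too.

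Fix $\omega$ and $(t,x)$. Freeze the first argument of $P$ at $\eta(t,x)$, and put
\[
H(\eta',y)=\hat V_P\varphi(y)=\varphi(y)+\sum_{w}P_w(\eta')\,\hat V_w\varphi(y).
\]
Here and below, sums run over non-empty words. By \eqref{model}, the function $(E_i+V_i)H=\hat V_{R_i}\varphi$ has zero $r$-jet at $(\eta,u)(t,x)$. So \eqref{first} applies. All $P_w$ vanish at this point, and we obtain
\begin{align*}
G_k\varphi&=-\sum_w(G^E_kP_w)\,\hat V_w\varphi(u),\\
\Gamma(P_v,\varphi)&=-\sum_w\Gamma^E(P_v,P_w)\,\hat V_w\varphi(u),\\
L\varphi&=-\sum_v(L^EP_v)\,\hat V_v\varphi(u)-2\sum_v\Gamma(P_v,\hat V_v\varphi).
\end{align*}
Apply the second identity to $\hat V_v\varphi$ and insert it into the third. This gives \eqref{tensor} with
\[
g_k=-G^E_kP,\qquad f=2\sum_{v,w}\Gamma^E(P_v,P_w)\,wv-L^EP .
\]
These fields involve only the system $E$. They are continuous and adapted because $P$ is smooth in both arguments.
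\end{proof}

\section{Applications}\label{secAppl}

\subsection{The complete list of limit equations}

\begin{theorem}\label{thmMain}
\begin{enumerate}
\item[(i)] Let $(\xi^n)$ be a Wong--Zakai sequence of order $r$. There is a positive triple, of degree at most $2^{r+2}$, such that for every $e$, every $V\in C_b^\infty$ and every $u_0$, the limit of $\pi_V(u_0;\xi^n)$ solves \eqref{limit}.
\item[(ii)] Every positive triple arises in this way.
\item[(iii)] Two triples, positive or not, that give the same solutions for all $V\in C_b^\infty$ and all $u_0$ are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Proposition \ref{propExist}.

(i) Let $f,g,N$ be as in Proposition \ref{propTensor}. Let $\cop:\TT\to\TT\otimes\TT$ be the algebra morphism with $\cop\be_i=\be_i\otimes1+1\otimes\be_i$. By Friedrichs' criterion \cite[Theorem 1.4]{Re}, $h\in\LL$ if and only if $\cop h=h\otimes1+1\otimes h$.

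Take for $V$ the system of Lemma \ref{lemModel} with $k=N$, and let $u_0=0$. Fix $\omega$ and $(t,x)$, and put $y=u(t,x)$. Every linear functional on $\TT_N$ has the form $\varphi^*(h)=\hat V_h\varphi(y)$ for some smooth $\varphi$. Leibniz' rule reads
\[
\hat V_h(\varphi\psi)(y)=(\varphi^*\otimes\psi^*)(\cop h).
\]
Suppose that $h\in\TT_N$ satisfies $\varphi^*(h)=0$ whenever $D\varphi(y)=0$. Then $\varphi\mapsto\varphi^*(h)$ is a derivation at $y$, so $h\in\LL$ by Friedrichs' criterion. By \eqref{tensor} this applies to every $g_k$.

Next put
\begin{equation}\label{gamma}
\gamma=\tfrac12(\cop f-f\otimes1-1\otimes f),\qquad a=\gamma-\tfrac12g_k\otimes g_k .
\end{equation}
By \eqref{second}, \eqref{leibniz} and \eqref{tensor},
\[
(\varphi^*\otimes\psi^*)(a)=\Theta:D\varphi(y)\otimes D\psi(y).
\]
So $a$ is symmetric and non-negative, and we can write $a=h_j\otimes h_j$ with $h_j\in\TT_N$. If $D\varphi(y)=0$, then $\sum_j\varphi^*(h_j)^2=0$. Hence every $h_j$ lies in $\LL$.

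For $h\in\LL$ we have $\cop h^2=h^2\otimes1+2h\otimes h+1\otimes h^2$. Therefore
\begin{equation}\label{g0}
g_0=f-\tfrac12g_kg_k-h_jh_j
\end{equation}
satisfies Friedrichs' criterion. The subtracted term is the image of $\gamma$ under multiplication, so $g_0$ has degree at most $N$. Both $a$ and $g_0$ are continuous and adapted.

Now let $V$ and $u_0$ be arbitrary, and apply \eqref{second} and \eqref{tensor} to the coordinate functions. For $h\in\LL$, the operator $\hat V_{h^2}$ sends the identity map to $V_{h\tr h}$. Thus $G_k=V_{g_k}(u)$, and $F$ is the drift in \eqref{limit}.

(iii) Given a triple, write $a=\sum_j\pm h_j\otimes h_j$ and define $f$ by \eqref{g0}, with the same signs. For the vector fields $(V_i,V_i\varphi)$ on $\R^e\times\R$, the last component of \eqref{limit} has drift $\hat V_f\varphi(u)$ and diffusion coefficients $\hat V_{g_k}\varphi(u)$. Take for $V$ the system of Lemma \ref{lemModel} with $k$ large, and let $\varphi$ run through a basis of trigonometric polynomials. We see that the solutions determine $f$ and $g$. Then \eqref{gamma} and \eqref{g0} determine $a$ and $g_0$.
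\end{proof}

\begin{corollary}\label{corIto}
Let $W=\sigma_kB^k$ with $\sigma\in C(\T^m;\ell^2(\R^d))$, let $q=\sigma_k\otimes\sigma_k$, and let $\kappa$ be a continuous matrix field on $\T^m$. The It\^o equation
\[
\mathrm du=\big(\Delta u+\kappa^{ij}\,(V_i\tr V_j)(u)\big)\dd t+V_i(u)\dd W^i
\]
describes the limits of some Wong--Zakai sequence if and only if $\kappa+\kappa^{\mathsf T}\ge q$ everywhere. In particular, the Stratonovich correction $\kappa=q/2$ is minimal, and $\kappa=0$ is impossible unless $W=0$.
\end{corollary}

\begin{proof}
This is the equation of the triple $g_k=\sigma_k$, $g_0=\frac12\kappa^{ij}[\be_i,\be_j]$, $a=\frac12(\kappa+\kappa^{\mathsf T}-q)$. Apply Theorem \ref{thmMain}.
\end{proof}

\begin{remark}
It is part of the conclusion of Theorem \ref{thmMain} that the limit equation is local, contains no gradient terms, and involves brackets of bounded length. For $d=1$ the only possible drifts, relative to the Stratonovich form, are $bV+aV'V$ with $a\ge0$. For $d\ge2$ there are new terms such as $[V_1,V_2]\tr[V_1,V_2]$, which can be added but not subtracted.
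\end{remark}

\begin{remark}
Section \ref{secEnergy} and the proof of (i) also apply to ordinary differential equations, that is, with $\T^m$ replaced by a point. The right-hand side of \eqref{cancel} then vanishes, so $\Theta=0$ and $a=0$. Thus, among It\^o-process limits, noises and drifts along finitely many iterated brackets, as in \cite{Su,FO}, are the only possibility.
\end{remark}

\subsection{Renormalisation with an optimal number of counterterms}

For rougher noises, convergence is known after adding counterterms, whose number grows as the noise gets rougher. If the approximation of the noise may be chosen freely, all counterterms that are elementary differentials reduce to one.

\begin{theorem}\label{thmOne}
Let $\xi^n:Q\to\R^d$ be any random smooth functions, and let $p^n\in L^\infty(Q;\PP_N)$ be any deterministic counterterms. There are deterministic smooth functions $\zeta^n:Q\to\R^d$ and constants $C_n\ge0$ with the following property. Almost surely, for all $V\in C_b^{r(N,d)}$, all $u_0$ and all $\beta<1$,
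\[
\big\|\pi_V(u_0;\xi^n+\zeta^n-C_n\iota)-\pi_V(u_0;\xi^n+p^n)\big\|_\beta\to0 .
\]
If the $p^n$ have no component of degree one, then $\|\KK\zeta^n\|_\beta\to0$ for all $\beta<1$.
\end{theorem}

\begin{proof}
Choose integers $R_n>n$ with $\mathbb P(|\xi^n|_\infty>R_n)\le2^{-n}$. By Theorem \ref{thmApprox}(ii), choose $\zeta^n$ and $C_n$ with $\rho_r(\zeta^n-C_n\iota,p^n)<2^{-R_n}/n$. The first claim follows from the definition of $\rho_r$ and the Borel--Cantelli lemma. For the second, take for $V$ the constant coordinate fields on $\R^d$. Then $V_p=0$ for every $p$ without a component of degree one, so the difference above equals $\KK\zeta^n$.
\end{proof}

The last statement means that $\xi^n+\zeta^n$ approximates the same noise as $\xi^n$, in every parabolic H\"older space of exponent below $-1$ in which $\xi^n$ converges.

As an example, let $m=d=e=1$. Let $\xi_\varepsilon$ be space-time white noise $\dot W$, mollified at parabolic scale $\varepsilon$ by a smooth, compactly supported kernel that is even in $x$. Hairer and Pardoux \cite[Theorem 1.1]{HP} proved that there are constants $c,c_1,c_2$ with the following property. For $V\in C^5$ and $H\in C^2$ with bounded first derivatives, the solutions of
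\[
\partial_tu=\partial_x^2u+H(u)+V(u)\xi_\varepsilon-\big(\varepsilon^{-1}c\,V'V+c_1V'^{\,3}V+c_2V''V'V^2\big)(u)
\]
converge uniformly in probability to the It\^o solution of
\begin{equation}\label{she}
\mathrm du=\big(\partial_x^2u+H(u)\big)\dd t+V(u)\dd W .
\end{equation}

\begin{corollary}\label{corWhite}
Let $H$ be any finite linear combination of monomials $V^{(k_1)}\cdots V^{(k_j)}$ with $j\ge2$ and $k_1+\dots+k_j=j-1$. There are $r$, constants $C_n$, and deterministic smooth $\zeta^n$ with $\|\KK\zeta^n\|_\beta\to0$ for all $\beta<1$, such that for every $V\in C_b^r$ the solutions of
\[
\partial_tu=\partial_x^2u+V(u)\big(\xi_{1/n}+\zeta^n\big)-C_nV'(u)V(u)
\]
converge uniformly in probability to the solution of \eqref{she}.
\end{corollary}

\begin{proof}
Each such monomial is the elementary differential of a rooted tree whose vertices have $k_1,\dots,k_j$ children. This covers the three counterterms above as well as $H$. Combine the quoted result with Theorem \ref{thmOne}.
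\end{proof}

\begin{remark}
It was observed in \cite{HP} that $c_1$ and $c_2$ become small when time is mollified on a much finer scale than space. That uses whiteness in time, while Theorem \ref{thmOne} uses no property of the noise. It applies, for instance, to the renormalised equations of \cite{BCCH} for $\partial_tu=\Delta u+V_i(u)\xi^i$ throughout the subcritical regime, provided the law of the mollified noise is invariant under $x\mapsto-x$. There a tree of negative degree carries at most one spatial monomial. The constants of those that carry one vanish by symmetry, and the others contribute elementary differentials. Theorem \ref{thmOne} does not cover counterterms that contain $\nabla u$.
\end{remark}

It remains to show that the one remaining counterterm is needed. Here a single equation already gives the obstruction, through a Cole--Hopf type transformation.

\begin{proposition}\label{propNoGo}
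Let $d=e=1$, and let $\xi^n$ be random smooth functions with $\KK\xi^n\to X$ uniformly in probability. Suppose that $\pi_V(y;\xi^n)$ converges uniformly in probability for one $V\in C_b^2$ and one constant $y$ with $V(y)V'(y)\ne0$. Then, almost surely, $\nabla X\in L^2([0,\tau]\times\T^m)$ for some $\tau>0$.
\end{proposition}

\begin{proof}
Pass to an almost surely convergent subsequence and fix $\omega$. There is $\tau>0$ such that, for large $n$, the solution $u^n$ stays on $[0,\tau]$ in an interval where $V$ and $V'$ are bounded away from zero. Put $z^n=\int_y^{u^n}\mathrm dy'/V(y')$ and $D^n=z^n-\KK\xi^n$. Then $D^n$ is bounded, vanishes at time $0$, and satisfies
\[
(\partial_t-\Delta)D^n=V'(u^n)|\nabla z^n|^2 .
\]
Integrating this equation bounds $\nabla z^n$ in $L^2([0,\tau]\times\T^m)$. Multiplying it by $D^n$ and integrating then bounds $\nabla D^n$. So $\nabla\KK\xi^n$ is bounded in the same space.
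\end{proof}

Consider finally a scalar Gaussian noise that is white in time and stationary in space, with spectral weights $(\mu_j)_{j\in\mathbb Z^m}$. If $\sum_j\mu_j<\infty$, then Corollary \ref{corIto} provides approximations that converge without renormalisation. If $\sum_j\mu_j=\infty$, then the Fourier modes of $X$ are independent Ornstein--Uhlenbeck processes, and their expected energies on $[0,\tau]$ have an infinite sum. So $\nabla X\notin L^2([0,\tau]\times\T^m)$ almost surely, for every $\tau>0$. Unrenormalised Wong--Zakai approximations therefore exist exactly when the covariance is of trace class. For space-time white noise in one dimension, Corollary \ref{corWhite} and Proposition \ref{propNoGo} show that the least possible number of counterterms is one.

\end{document}
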